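\documentclass{article}
\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thm*}{Theorem}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}

\title{Brou\'e's perfect isometry conjecture holds for blocks of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In~\cite{livesey} M. Livesey verified Brou\'e's perfect isometry conjecture for the double covers of the symmetric and
alternating groups. Here the group and the prime are arbitrary and we prescribe the local structure instead. Let $B$ be
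a block with abelian defect group and trivial K\"ulshammer--Puig class, whose inertial quotient is a direct product of
cyclic groups acting freely on separate factors of the defect group. This covers every abelian inertial quotient
generated by reflections. Using the recent proof of Alperin's weight conjecture, we show that $B$ is isotypic to its
Brauer correspondent. We do not settle the conjecture in general, and we use Latin squares to show that our lattice
argument fails for other abelian inertial quotients.
\end{abstract}

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$ with abelian defect group $D$. M. Brou\'e conjectured that $B$ is perfectly
isometric, and even isotypic, to its Brauer correspondent in $N_G(D)$~\cite[Conjecture 6.1]{broue}. One line of work on
this problem fixes a family of groups. The double covers of the symmetric and alternating groups were treated by
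M. Livesey~\cite{livesey}, building on work of O. Brunat and J. Gramain~\cite{brugra}. For these groups the derived form
of the conjecture is now known over an algebraically closed field, by work of A. Kleshchev and M. Livesey~\cite{kleliv}
and of J. Brundan and A. Kleshchev~\cite{brukle}.

A second line of work lets $G$ be arbitrary and fixes the inertial quotient $E$. L. Puig and Y. Usami developed a
method for this and applied it to particular small groups $E$, see~\cite{usami,puiusa}. A. Watanabe treated blocks with
cyclic hyperfocal subgroup~\cite{watanabe}. B. Sambale's survey~\cite[\S8]{survey} lists the known cases. One obstacle
to going further was that the number $l(B)$ of simple modules was unknown. For abelian $D$ the proof of Alperin's weight
conjecture in the recent preprint~\cite{openai} supplies this number. We determine from it the generalised decomposition
matrix for a family of inertial quotients of unbounded order and rank.

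Fix a maximal $B$-Brauer pair $(D,b_D)$, so that $E=N_G(D,b_D)/C_G(D)$. The \emph{canonical character} of $b_D$ is its
unique irreducible character with $D$ in the kernel. The K\"ulshammer--Puig class of $B$ is trivial precisely when this
character extends to $N_G(D,b_D)$. We say that a group acts \emph{freely} on a $p$-group if none of its non-trivial
elements fixes a non-trivial element.

\begin{defi}\label{def:diag}
We say that $B$ is of \emph{diagonal type} if $D$ is abelian, the K\"ulshammer--Puig class is trivial and there are
decompositions
\begin{align*}
D=D_0\times D_1\times\dots\times D_r,\qquad E=E_1\times\dots\times E_r,
\end{align*}
where each $E_i$ is a non-trivial cyclic group acting freely on $D_i$ and trivially on $D_j$ for $j\neq i$.
\end{defi}

\begin{thm}\label{thm:main}
Let $p$ be any prime and $B$ a $p$-block of diagonal type of a finite group. Then $B$ is isotypic, and in particular
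perfectly isometric, to its Brauer correspondent.
\end{thm}

No condition is placed on the ranks or exponents of the $D_i$. We call $t\in E$ a \emph{reflection} if $[D,t]$ is
cyclic. The decompositions above exist whenever $E$ is abelian and generated by reflections (Lemma~\ref{lem:refl}). The
K\"ulshammer--Puig class is automatically trivial if $B$ is principal or if the $|E_i|$ are pairwise coprime.

The theorem falls short of the full conjecture. In particular, it does not cover blocks with non-abelian inertial
quotient, such as most of those in~\cite{livesey}. It also depends on~\cite{openai}, which enters only through
Lemma~\ref{lem:count}.

The proof runs within the framework of Puig and Usami. For a single factor the argument is the classical exceptional
character theory of Brauer and Suzuki, together with a count of characters. The new step is Theorem~\ref{thm:rigid},
which shows that the isometries obtained from the separate factors fit together.

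In \S\ref{sec:prelim} we recall local systems and draw the consequences of the weight conjecture that we need. The
characters of the local groups are described in \S\ref{sec:chars}. In \S\ref{sec:lattice} we prove the rigidity theorem
for their character lattices, and in \S\ref{sec:latin} we show that it does not extend to all abelian inertial quotients.
Theorem~\ref{thm:main} is proved in \S\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Let $(K,\R,k)$ be a $p$-modular system that is large enough for all the groups considered, with $k$ algebraically
closed. Throughout this section $B$ has abelian defect group $D$ and trivial K\"ulshammer--Puig class. We put
$L=D\rtimes E$.

\subsection{Local systems}

For $Q\leq D$ let $b_Q$ be the block of $C_G(Q)$ with $(Q,b_Q)\leq(D,b_D)$. It has defect group $D$ and inertial
quotient $E_Q=C_E(Q)$, and $C_L(Q)=D\rtimes E_Q$. We write $\CF(b_Q)$ for the $K$-span of $\Irr(b_Q)$ and
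$\CF_{p'}(b_Q)$ for the subspace of functions vanishing on $p$-singular elements. The same notation is used for
$C_L(Q)$. For $u\in D$ we have the generalised decomposition maps
\begin{align*}
d^u:\CF(b_Q)\to\CF_{p'}(b_{Q\langle u\rangle}),\qquad d^u:\CF(C_L(Q))\to\CF_{p'}(C_L(Q\langle u\rangle)).
\end{align*}
The first is given by $(d^uf)(s)=f(u\,b_{Q\langle u\rangle}\,s)$ for $p$-regular $s$, and the second by
$(d^uf)(s)=f(us)$. By Brauer's second main theorem, letting $u$ run over representatives of the $E_Q$-orbits on $D$
identifies either domain with the orthogonal sum of the targets.

Since $D$ is abelian, every subsection of $b_Q$ is major. The following is therefore a case of a theorem of
Brauer~\cite{brauer}.

\begin{lem}\label{lem:major}
If $\chi\in\Irr(b_Q)$ and $u\in D$ then $d^u\chi\neq0$.
\end{lem}

\begin{defi}\cite[\S3]{puiusa}
Let $\mathcal{X}$ be a non-empty $E$-stable set of subgroups of $D$ that is closed under passing to larger subgroups. A
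\emph{local system} on $\mathcal{X}$ is a family of bijective isometries
\begin{align*}
\Gamma_Q:\CF_{p'}(C_L(Q))\to\CF_{p'}(b_Q)\qquad(Q\in\mathcal{X})
\end{align*}
with the following properties.
\begin{enumerate}
\item The family is compatible with conjugation by $E$.
\item For each $Q\in\mathcal{X}$, the map $\Delta_Q:\CF(C_L(Q))\to\CF(b_Q)$ defined by
$d^u\Delta_Q=\Gamma_{Q\langle u\rangle}d^u$ for all $u\in D$ sends virtual characters to virtual characters.
\end{enumerate}
\end{defi}

Put $\Lambda_Q=\Z\Irr(C_L(Q)/Q)$, and let $M_Q$ be the $\Z$-span of the characters in $\Irr(b_Q)$ with $Q$ in their
kernel. Let $\Lambda_Q^0$ and $M_Q^0$ be the sublattices of elements vanishing on all $p$-regular elements. The group
$N_E(Q)$ acts on all four lattices.

\begin{thm}\cite[\S3]{puiusa}\label{thm:PU}
\begin{enumerate}
\item There is a local system on $\{D\}$.
\item Let $\Gamma$ be a local system on $\mathcal{X}$ and let $Q\leq D$ be maximal subject to $Q\notin\mathcal{X}$. The
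rule
\begin{align*}
d^u\Delta^0=\Gamma_{Q\langle u\rangle}d^u\quad(u\in D\setminus Q),\qquad d^u\Delta^0=0\quad(u\in Q)
\end{align*}
defines an $N_E(Q)$-equivariant bijective isometry $\Delta^0:\Lambda_Q^0\to M_Q^0$.
\item If $\Delta^0$ extends to an $N_E(Q)$-equivariant bijective isometry $\Lambda_Q\to M_Q$, then $\Gamma$ extends to a
local system on the union of $\mathcal{X}$ and the $E$-conjugacy class of $Q$.
\item If $\mathcal{X}$ consists of all subgroups of $D$, then the $\Delta_Q$ are perfect isometries and form an isotypy
between $\R L$ and $B$.
\end{enumerate}
\end{thm}

Puig and Usami work with a twisted group algebra of $L$. It is $\R L$ here because the K\"ulshammer--Puig class is
trivial.

\subsection{Counting simple modules}

\begin{thm}\cite[Theorem 1.1 and its first corollary]{openai}\label{thm:awc}
A block of a finite group with abelian defect group has the same number of simple modules as its Brauer correspondent.
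\end{thm}

\begin{lem}\label{lem:count}
Suppose that $E$ is abelian and let $Q\leq D$. Then $l(b_Q)=|E_Q|$, and $N_E(Q)$ acts trivially on $\IBr(b_Q)$.
\end{lem}

\begin{proof}
Let $s\in N_E(Q)$, let $g\in N_G(D,b_D)$ be a preimage of $s$, and put $H=C_G(Q)\langle g\rangle$. Then $g$ fixes $b_Q$,
and $H/C_G(Q)$ is cyclic of order $m=|E_Q\langle s\rangle:E_Q|$, which is prime to $p$. Since $Q$ is a normal
$p$-subgroup of $H$, every block idempotent of $\R H$ lies in $\R C_G(Q)$. Hence $b_Q$ is also a block of $H$. As such it
has maximal Brauer pair $(D,b_D)$ and inertial quotient $E_Q\langle s\rangle$.

The canonical character of $b_D$ extends to $N_H(D,b_D)$. By Clifford theory the Brauer correspondent in $N_H(D)$
therefore has $|E_Q\langle s\rangle|=m|E_Q|$ simple modules. By Theorem~\ref{thm:awc} so does the block $b_Q$ of $H$.
Taking $g=1$ gives $l(b_Q)=|E_Q|$ for the block of $C_G(Q)$.

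For general $g$, the quotient $H/C_G(Q)$ is a cyclic $p'$-group. So an $H$-orbit of length $a$ in $\IBr(b_Q)$ lies under
exactly $m/a$ irreducible Brauer characters of $H$. The total can equal $m|E_Q|=m\,l(b_Q)$ only if every orbit has
length one.
\end{proof}

\section{Groups of diagonal type and their characters}\label{sec:chars}

We first justify the remark on reflections in the introduction.

\begin{lem}\label{lem:refl}
Let $E$ be an abelian $p'$-group of automorphisms of an abelian $p$-group $D$. If $E$ is generated by reflections, then
$D$ and $E$ decompose as in Definition~\ref{def:diag}.
\end{lem}

\begin{proof}
Write $D$ as a direct product of indecomposable $E$-invariant subgroups $P_j$. For $t\in E$ the decomposition
$P_j=[P_j,t]\times C_{P_j}(t)$ is $E$-invariant. So $t$ acts on $P_j$ either trivially or without non-trivial fixed
points. Since $[D,t]=\prod_j[P_j,t]$, a reflection acts non-trivially on at most one $P_j$.

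Let $F_j$ be the group of elements of $E$ that centralise every factor other than $P_j$. Then $E=\prod_jF_j$. Each $F_j$
acts freely on $P_j$ and, being abelian, is cyclic. We take $D_0$ to be the product of the $P_j$ with $F_j=1$.
\end{proof}

By a \emph{Frobenius factor} we mean a group $P\rtimes C$, where $P$ is a non-trivial abelian $p$-group and $C$ is a
cyclic $p'$-group acting freely on $P$. We allow $C=1$.

\begin{lem}\label{lem:local}
Let $B$ be of diagonal type and let $Q$ be a proper subgroup of $D$. Then $C_L(Q)/Q$ is a direct product of Frobenius
factors.
\end{lem}

\begin{proof}
Let $I$ be the set of $i\geq1$ for which $Q$ projects trivially to $D_i$, and put $D'=D_0\times\prod_{j\geq1,\,j\notin I}D_j$.
Then $Q\leq D'$ and $E_Q=\prod_{i\in I}E_i$. Hence
\begin{align*}
C_L(Q)/Q=(D'/Q)\times\prod_{i\in I}(D_i\rtimes E_i),
\end{align*}
where the first factor is omitted if it is trivial.
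\end{proof}

Let $H=H_1\times\dots\times H_s$ be a direct product of Frobenius factors $H_i=P_i\rtimes C_i$. Put $f_i=|C_i|$ and
$t_i=(|P_i|-1)/f_i$. The irreducible characters of $H_i$ are the $f_i$ linear characters of $C_i$ and $t_i$ characters
$\theta_{i,1},\dots,\theta_{i,t_i}$ induced from non-trivial characters of $P_i$. It is convenient to change some signs,
so we set
\begin{align*}
U_i=\{-\rho\mid\rho\in\Irr(C_i)\},\qquad X_i=\{\theta_{i,1},\dots,\theta_{i,t_i}\}\cup U_i.
\end{align*}
Thus $X_i$ is an orthonormal basis of $\Lambda_i=\Z\Irr(H_i)$. The virtual characters
\begin{align*}
v_{i,a}=\theta_{i,a}+\sum_{z\in U_i}z\qquad(1\leq a\leq t_i)
\end{align*}
have the form $\Ind_{P_i}^{H_i}(\lambda-1)$ and satisfy
\begin{align}\label{eq:gram}
\langle v_{i,a},v_{i,b}\rangle=f_i+\delta_{a,b}.
\end{align}
The $p$-singular elements of $H_i$ are those of $P_i\setminus\{1\}$, and they form $t_i$ conjugacy classes. So the
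$v_{i,a}$ form a basis of the space of class functions supported on these elements. Let $V_i$ be their $\Z$-span.

For $x\in X_i$ let $\pi_i(x)$ be the linear form $\langle x,-\rangle$ on $V_i$. In the basis dual to the $v_{i,a}$,
the form $\pi_i(\theta_{i,a})$ is the $a$th coordinate vector, and $\pi_i(z)=(1,\dots,1)$ for $z\in U_i$. This proves
the next lemma.

\begin{lem}\label{lem:prop}
The forms $\pi_i(x)$ for $x\in X_i$ are non-zero, and any two of them that are proportional are equal.
\end{lem}

Now $\Lambda=\Z\Irr(H)=\Lambda_1\otimes\dots\otimes\Lambda_s$ has the orthonormal basis $X=X_1\times\dots\times X_s$. Let
$\Lambda^0$ be the sublattice of elements vanishing on the $p$-regular elements of $H$, and put
\begin{align*}
N_i=\Lambda_1\otimes\dots\otimes\Lambda_{i-1}\otimes V_i\otimes\Lambda_{i+1}\otimes\dots\otimes\Lambda_s\leq\Lambda^0.
\end{align*}
The $K$-span of $N_i$ is the space of class functions supported on elements whose $i$th component is $p$-singular.
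Therefore $N_1+\dots+N_s$ has finite index in $\Lambda^0$.

\section{Results on lattices}\label{sec:lattice}

We give $\Z^n$ its standard inner product and write $Y$ for its standard basis. A \emph{signed basis vector} is an
element of $\pm Y$. The \emph{support} of a set of vectors is the set of $y\in Y$ not orthogonal to all of them.

\begin{lem}\label{lem:support}
Let $f,t\geq1$ and let $v_1,\dots,v_t\in\Z^n$ satisfy $\langle v_a,v_b\rangle=f+\delta_{a,b}$. Then the support of
$\{v_1,\dots,v_t\}$ has at most $t+f$ elements. If it has exactly $t+f$ elements, then there are pairwise orthogonal
signed basis vectors $y_1,\dots,y_t,z_1,\dots,z_f$ with
\begin{align*}
v_a=y_a+z_1+\dots+z_f\qquad(1\leq a\leq t).
\end{align*}
\end{lem}

\begin{proof}
This is clear for $t=1$, so let $t\geq2$. The vectors $v_1-v_a$ for $a\geq2$ have norm $2$ and pairwise inner product
$1$. Each is therefore a sum of two orthogonal signed basis vectors, and any two of them have exactly one summand in
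common. So either they all have a common summand, or $t=4$ and they are $y+y'$, $y+y''$ and $y'+y''$. In the second case,
adding the three equations $\langle v_1,v_1-v_a\rangle=1$ gives $2\langle v_1,y+y'+y''\rangle=3$, which is impossible.

Hence $v_1-v_a=y_1-y_a$ for pairwise orthogonal signed basis vectors $y_1,\dots,y_t$. Thus $v_a=y_a+w$, where $w$ does
not depend on $a$. The $v_a$ have equal norms, so $c=\langle w,y_a\rangle$ does not depend on $a$ either. Write
$w=c(y_1+\dots+y_t)+w'$, with $w'$ orthogonal to all the $y_a$. Then
\begin{align*}
f=\langle v_1,v_2\rangle=2c+tc^2+\langle w',w'\rangle.
\end{align*}
We have $2c+tc^2\geq0$, with equality only if $c=0$ or $(t,c)=(2,-1)$. So the support has at most
$t+\langle w',w'\rangle\leq t+f$ elements.

If equality holds, then $w'$ is a sum of $f$ pairwise orthogonal signed basis vectors and $2c+tc^2=0$. If $c=0$ we are
done. If $(t,c)=(2,-1)$ then $v_1=-y_2+w'$ and $v_2=-y_1+w'$, and we replace $(y_1,y_2)$ by $(-y_2,-y_1)$.
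\end{proof}

We keep the notation of \S\ref{sec:chars}.

\begin{thm}\label{thm:rigid}
Let $H$ be a direct product of $s\geq1$ Frobenius factors and let $n=|\Irr(H)|$. Let $\Delta:\Lambda^0\to\Z^n$ be an
isometric embedding such that $\Delta(N_i)$ has support $Y$ for each $i$. Then $\Delta$ extends to a bijective isometry
$\Lambda\to\Z^n$.
\end{thm}

\begin{proof}
Fix $i$. The lattice $N_i$ is the orthogonal sum of $m=n/(t_i+f_i)$ copies of $V_i$, indexed by $\prod_{j\neq i}X_j$. By
(\ref{eq:gram}) and Lemma~\ref{lem:support}, the image of each copy has a support with at most $t_i+f_i$ elements. These
$m$ supports cover $Y$, which has $m(t_i+f_i)$ elements. So they are pairwise disjoint and each has exactly $t_i+f_i$
elements. By the second part of Lemma~\ref{lem:support} there is a bijective isometry $I_i:\Lambda\to\Z^n$ that agrees
with $\Delta$ on $N_i$. If $s=1$ then $N_1$ has finite index in $\Lambda^0$ and we are done. From now on let $s\geq2$.

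Let $y\in Y$ and consider the linear form $\varphi_y=\langle y,\Delta(-)\rangle$ on $\Lambda^0$. For each $i$ write
$I_i^{-1}(y)=\varepsilon_ix^{(i)}$, with $\varepsilon_i=\pm1$ and $x^{(i)}=(x^{(i)}_1,\dots,x^{(i)}_s)\in X$. Then
\begin{align}\label{eq:Ni}
\varphi_y=\varepsilon_i\langle x^{(i)},-\rangle\quad\text{on }N_i.
\end{align}
For $i\neq j$ we restrict $\varphi_y$ to $V_i\otimes V_j\otimes\bigotimes_{l\neq i,j}\Lambda_l$, which lies in
$N_i\cap N_j$. This gives
\begin{align*}
\varepsilon_i\,\pi_i(x^{(i)}_i)\otimes\pi_j(x^{(i)}_j)\otimes\bigotimes_{l\neq i,j}x^{(i)}_l
=\varepsilon_j\,\pi_i(x^{(j)}_i)\otimes\pi_j(x^{(j)}_j)\otimes\bigotimes_{l\neq i,j}x^{(j)}_l.
\end{align*}
Both sides are non-zero pure tensors, so corresponding factors are proportional. Lemma~\ref{lem:prop} now gives
\begin{align*}
\pi_i(x^{(i)}_i)=\pi_i(x^{(j)}_i),\qquad x^{(i)}_l=x^{(j)}_l\ \ (l\neq i,j),\qquad\varepsilon_i=\varepsilon_j.
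\end{align*}
Let $\varepsilon(y)$ be the common value of the $\varepsilon_i$. For each $l$ let $x_l$ be the common value of the
$x^{(i)}_l$ with $i\neq l$, and put $g(y)=(x_1,\dots,x_s)\in X$. Then $g(y)$ agrees with $x^{(i)}$ outside position $i$,
and their $i$th entries have the same image under $\pi_i$. So (\ref{eq:Ni}) shows that
$\varphi_y=\varepsilon(y)\langle g(y),-\rangle$ on every $N_i$, and hence on $\Lambda^0$. In other words,
\begin{align}\label{eq:Delta}
\Delta(v)=\sum_{y\in Y}\varepsilon(y)\langle g(y),v\rangle\,y\qquad(v\in\Lambda^0).
\end{align}

It remains to show that $g:Y\to X$ is a bijection. Let $x=(x_1,\dots,x_s)\in X$. Choose $a$ and $b$ with
$\langle x_1,v_{1,a}\rangle=\langle x_2,v_{2,b}\rangle=1$, and put
\begin{align*}
v=v_{1,a}\otimes x_2\otimes x_3\otimes\dots\otimes x_s,\qquad v'=x_1\otimes v_{2,b}\otimes x_3\otimes\dots\otimes x_s.
\end{align*}
These lie in $\Lambda^0$. The only element of $X$ occurring in both is $x$, and it has coefficient $1$ in each. So
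(\ref{eq:Delta}) gives
\begin{align*}
1=\langle v,v'\rangle=\langle\Delta(v),\Delta(v')\rangle=|g^{-1}(x)|.
\end{align*}
Thus $g$ is a bijection. By (\ref{eq:Delta}) the isometry $g(y)\mapsto\varepsilon(y)y$ extends $\Delta$.
\end{proof}

\section{Latin squares}\label{sec:latin}

We now show that the product structure in Theorem~\ref{thm:rigid} is needed. This section is not used in the proof of
Theorem~\ref{thm:main}. Let $m\geq2$ divide $p-1$, and let $\mu_m\leq\mathbb{F}_p^\times$ be the subgroup of order $m$.
Put
\begin{align*}
A=A_1\times A_2\times A_3=\mathbb{F}_p^3,\qquad F=\{(c_1,c_2,c_3)\in\mu_m^3\mid c_1c_2c_3=1\},\qquad T=A\rtimes F.
\end{align*}
Let $F_i=C_F(A_i)$. It has order $m$ and acts freely on the other two factors of $A$. Every $p$-singular element of $T$
is either in $A\setminus\{1\}$, or conjugate to an element $uc$ with $1\neq u\in A_i$ and $1\neq c\in F_i$ for a unique
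$i$.

We call a subset of $\Irr(F_1)\times\Irr(F_2)\times\Irr(F_3)$ a \emph{Latin square} if its projection to any two
coordinates is a bijection. Since $F=F_i\times F_j$ for $i\neq j$, restricting the characters of $F$ gives a Latin square
$S_0$. It is the Cayley table of a cyclic group.

\begin{prop}\label{prop:latin}
Let $\Lambda^0(T)$ be the lattice of virtual characters of $T$ vanishing on $p$-regular elements, and let
$n=|\Irr(T)|$. Every Latin square $S$ gives an isometric embedding $\Delta_S:\Lambda^0(T)\to\Z^n$ with the following
properties.
\begin{enumerate}
\item On the class functions supported on any one non-trivial $p$-section, the $n$ coordinates of $\Delta_S$ are, in some
order, the inner products with the $n$ irreducible characters of $T$.
\item $\Delta_S$ extends to an isometry $\Z\Irr(T)\to\Z^n$ only if $S=S_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\beta_i$ be the sum of a set of representatives for the $F$-orbits of non-trivial characters of $A_i$, viewed as a
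character of $A\rtimes F_i$. For $\sigma=(\sigma_1,\sigma_2,\sigma_3)\in\prod_i\Irr(F_i)$ define the virtual character
\begin{align*}
\xi_\sigma=1-\sum_{i=1}^3\Ind_{A\rtimes F_i}^T\big(\beta_i\cdot(\sigma_i-1)\big).
\end{align*}
The $F/F_i$-conjugates of $\beta_i$ sum to $-1$ on $A_i\setminus\{1\}$. Hence $\xi_\sigma$ takes the value $1$ on $A$,
and $\xi_\sigma(uc)=\sigma_i(c)$ for $1\neq u\in A_i$ and $c\in F_i$. In particular, the $\xi_\sigma$ with
$\sigma\in S_0$ agree on $p$-singular elements with the $m^2$ characters of $T$ inflated from $F$.

Let the coordinates of $\Delta_S(v)$ be the inner products of $v$ with the $\xi_\sigma$ for $\sigma\in S$ and with the
$n-m^2$ irreducible characters of $T$ not inflated from $F$. These coordinates are integers. For $p$-singular $g$ and
$h$, the product $\xi_\sigma(g)\xi_\sigma(h^{-1})$ depends on at most two coordinates of $\sigma$. So its sum over
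$\sigma\in S$ is the same for all Latin squares. Since $\Delta_{S_0}$ is an isometric embedding, so is $\Delta_S$. On a
single $p$-section $\xi_\sigma$ depends on at most one coordinate of $\sigma$, which gives (1).

Suppose that $\Delta_S$ extends and let $\sigma\in S$. Then $\xi_\sigma$ agrees on $p$-singular elements with $\pm\chi$
for some $\chi\in\Irr(T)$. So $\chi$ is constant on $A\setminus\{1\}$. As $F$ is not transitive on the non-trivial
characters of $A$, it follows that $\chi$ is inflated from $F$. The sign is then positive and $\sigma\in S_0$. Hence
$S=S_0$.
\end{proof}

Thus the number of irreducible characters, together with the generalised decomposition numbers of each non-trivial
section taken separately, is not enough to extend the isometry of Theorem~\ref{thm:PU}(2) for a general abelian $E$.

\section{The Brou\'e perfect isometry}\label{sec:main}

We can now prove Theorem~\ref{thm:main}, in the following slightly more precise form.

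\begin{thm*}
Let $p$ be any prime and $B$ a $p$-block of diagonal type of a finite group $G$. Then $B$ and its Brauer correspondent
are both isotypic to $\R(D\rtimes E)$, and hence to each other.
\end{thm*}

\begin{proof}
The Brauer correspondent has the same maximal Brauer pair, inertial quotient and canonical character as $B$, so it is
also of diagonal type. It therefore suffices to treat $B$. By Theorem~\ref{thm:PU} it is enough to show that, in the
situation of part (2) of that theorem, $\Delta^0$ extends to an $N_E(Q)$-equivariant bijective isometry
$\Lambda_Q\to M_Q$.

Here $Q\neq D$, so by Lemma~\ref{lem:local} the group $H=C_L(Q)/Q$ is a direct product of Frobenius factors
$P_i\rtimes C_i$. We check the hypotheses of Theorem~\ref{thm:rigid}, taking $Y$ to be the set of irreducible characters
in $M_Q$.

First we count. The quotient $M_Q/M_Q^0$ has rank $l(b_Q)$ and $\Lambda_Q/\Lambda_Q^0$ has rank $|E_Q|$. These agree by
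Lemma~\ref{lem:count}. Since $\Delta^0:\Lambda_Q^0\to M_Q^0$ is bijective, we get $|Y|=|\Irr(H)|$.

Next we check the supports. Fix $i$, and let $\Omega$ be the set of $u\in D$ whose image in $D/Q$ has non-trivial
component in $P_i$. It is a non-empty $E_Q$-stable union of cosets of $Q$, and it is disjoint from $Q$. For $\chi\in Y$
define $\chi_\Omega\in\CF(b_Q)$ by
\begin{align*}
d^u\chi_\Omega=
\begin{cases}
d^u\chi&\text{if }u\in\Omega,\\
0&\text{otherwise.}
\end{cases}
\end{align*}
Then $\chi_\Omega$ is constant on cosets of $Q$ and vanishes on $p$-regular elements. So $\chi_\Omega=\Delta^0(\eta)$ for
some $\eta\in K\otimes\Lambda_Q^0$. The defining formula for $\Delta^0$ shows that $d^u\eta=0$ for $u\notin\Omega$, which
means that $\eta\in K\otimes N_i$. By Lemma~\ref{lem:major} we have $\chi_\Omega\neq0$, and so
\begin{align*}
\langle\chi,\Delta^0(\eta)\rangle=\langle\chi_\Omega,\chi_\Omega\rangle>0.
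\end{align*}
Hence $\chi$ lies in the support of $\Delta^0(N_i)$.

Theorem~\ref{thm:rigid} now extends $\Delta^0$ to a bijective isometry $I:\Lambda_Q\to M_Q$. It remains to show that $I$
is equivariant. This holds on $K\otimes\Lambda_Q^0$ by Theorem~\ref{thm:PU}(2). The orthogonal complement of
$K\otimes\Lambda_Q^0$ is spanned by the Brauer characters of $C_L(Q)/Q$, extended by zero. It is mapped by $I$ onto the
orthogonal complement of $K\otimes M_Q^0$, which is spanned in the same way by $\IBr(b_Q)$, viewed on $C_G(Q)/Q$. The
group $N_E(Q)$ acts trivially on the first complement because $E$ is abelian, and on the second by
Lemma~\ref{lem:count}. So $I$ is $N_E(Q)$-equivariant.
\end{proof}

A perfect isometry induces an isomorphism of centres and preserves the Cartan matrix up to a change of basic
set~\cite{broue}. The Cartan matrix of a Frobenius factor is read off from \S\ref{sec:chars}, which gives the following.

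\begin{cor}
Let $B$ be of diagonal type, and put $e_i=|E_i|$ and $t_i=(|D_i|-1)/e_i$. Then $Z(B)\cong Z(\R(D\rtimes E))$ as
$\R$-algebras. Up to a change of basic set, the Cartan matrix of $B$ is
\begin{align*}
|D_0|\,(I_{e_1}+t_1J_{e_1})\otimes\dots\otimes(I_{e_r}+t_rJ_{e_r}),
\end{align*}
where $I_e$ is the identity matrix and $J_e$ the all-ones matrix of size $e$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{brauer} R. Brauer, On blocks and sections in finite groups II, \emph{Amer. J. Math.} 90 (1968), 895--925.

\bibitem{broue} M. Brou\'e, Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees, \emph{Ast\'erisque}
181--182 (1990), 61--92.

\bibitem{brugra} O. Brunat and J.-B. Gramain, Perfect isometries and Murnaghan--Nakayama rules, \emph{Trans. Amer. Math.
Soc.} 369 (2017), 7657--7718.

\bibitem{brukle} J. Brundan and A. Kleshchev, Odd Grassmannian bimodules and derived equivalences for spin symmetric
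groups, arXiv:2203.14149.

\bibitem{kleliv} A. Kleshchev and M. Livesey, RoCK blocks for double covers of symmetric groups and quiver Hecke
superalgebras, arXiv:2201.06870.

\bibitem{livesey} M. Livesey, Brou\'e's perfect isometry conjecture holds for the double covers of the symmetric and
alternating groups, arXiv:1408.4709.

\bibitem{openai} OpenAI, The blockwise Alperin weight conjecture, preprint, 23 September 2026,
\texttt{github.com/openai/math}.

\b
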